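\documentclass[11pt,notitlepage,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\title{A short proof of the strong maximum principle\\ for nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jarohs and Weth proved the strong maximum principle for weak supersolutions of $Iu=c(x)u$, where $I$ is the nonlocal operator associated with an even L\'evy kernel that is nontrivial in every neighborhood of the origin. We give a short and elementary proof of their theorem. It consists in touching a mollified supersolution from below by a paraboloid, and doing the same with its convolution with a truncation of the kernel. No weak maximum principle, eigenvalue estimate, density theorem or lattice geometry is needed. Under the same hypotheses, the proof gives a local weak Harnack inequality. A variant of it covers $x$-dependent kernels.
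\end{abstract}
{\footnotesize
\begin{center}
\textit{Keywords.} Nonlocal Operator $\cdot$ Strong Maximum Principle $\cdot$ Weak Harnack Inequality
\end{center}
}

\section{Introduction}\label{sec:intro}

The quickest way to the strong maximum principle for the Laplacian is the mean value inequality. A nonnegative superharmonic function dominates its averages over balls, so near each point it is either zero or bounded away from zero, and on a connected set only one of these cases can occur. The purpose of this note is to show that the same route is available for the equation
\begin{equation}\label{eq:main}
Iu=c(x)u\qquad\text{in $\Omega$,}
\end{equation}
where $\Omega\subset\R^N$ is a domain (a connected open set), $c\in L^\infty_{loc}(\Omega)$ and, formally,
\[
Iu(x)=P.V.\int_{\R^N}(u(x)-u(y))\,j(x-y)\,dy .
\]
We work under the hypotheses of Jarohs and Weth \cite{JW}:
\begin{itemize}
\item[(j1)] $j:\R^N\to[0,\infty]$ is measurable and even, and $\int_{\R^N}(1\wedge|z|^2)\,j(z)\,dz<\infty$.
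\item[(j2)] The set $\{j>0\}$ meets every ball centered at $0$ in a set of positive measure.
\end{itemize}
Thus $j$ may or may not be integrable, and $\{j>0\}$ may have empty interior and density zero at the origin.

Condition (j2) will enter only through the following fact. For $R>0$, let
\begin{equation}\label{eq:k}
k:=(1\wedge j)\,1_{B_R}.
\end{equation}
Since $k\in L^2(\R^N)$, the convolution $k*k$ is continuous. Since $k$ is even, $(k*k)(0)=\int k^2$, and this is positive by (j2). Hence there are $r\in(0,R)$ and $m>0$ such that
\begin{equation}\label{eq:kk}
k*k\ge m\qquad\text{in $B_{4r}$.}
\end{equation}
To see how this helps, suppose that $j$ is integrable and that $u\ge0$ satisfies $Iu\ge-\lambda u$ pointwise in $\Omega$, with a constant $\lambda\ge0$. Then $Cu\ge k*u$ in $\Omega$, where $C=\lambda+\|j\|_{L^1}$. Using this inequality twice, we obtain a mean value inequality at every point $x$ with $B_R(x)\subset\Omega$:
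\[
C^2u(x)\ge (k*k*u)(x)\ge m\int_{B_{4r}(x)}u\,dy .
\]
We shall see that this computation needs little change when $j$ is not integrable and $u$ is only a weak supersolution.

To state the result, we put
\[
\cE_j(u,\phi):=\frac12\int_{\R^N}\int_{\R^N}(u(x)-u(y))(\phi(x)-\phi(y))\,j(x-y)\,dx\,dy
\]
and let $\cV^j_{loc}(\Omega)$ be the space of all $u\in L^2_{loc}(\R^N)$ with
\begin{equation}\label{eq:V}
\int_{U}\int_{\R^N}(u(x)-u(y))^2j(x-y)\,dx\,dy<\infty\qquad\text{for all open $U\subset\subset\Omega$.}
\end{equation}
As in \cite{JW}, a \emph{weak supersolution} of \eqref{eq:main} is a function $u\in\cV^j_{loc}(\Omega)$ such that
\begin{equation}\label{eq:weak}
\cE_j(u,\phi)\ge\int_\Omega c\,u\,\phi\,dx\qquad\text{for all nonnegative $\phi\in C_c^\infty(\Omega)$.}
\end{equation}
We call $u$ \emph{strictly positive} in $\Omega$ if $\essinf_K u>0$ for each compact set $K\subset\Omega$. The following is the main theorem of \cite{JW}.

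\begin{thm}[Strong maximum principle]\label{thm:smp}
Assume (j1) and (j2). Let $\Omega\subset\R^N$ be a domain, $c\in L^\infty_{loc}(\Omega)$, and let $u\in\cV^j_{loc}(\Omega)$ be a weak supersolution of \eqref{eq:main} which is nonnegative in $\R^N$. Then $u$ vanishes a.e.\ in $\Omega$ or is strictly positive in $\Omega$.
\end{thm}

We obtain it in the following quantitative form.

\begin{thm}[Local weak Harnack inequality]\label{thm:harnack}
Assume (j1) and (j2), and let $R>0$ and $\lambda\ge0$. There are $r\in(0,R)$ and $\gamma>0$, depending only on $j$, $R$ and $\lambda$, with the following property. If $\Omega$, $c$, $u$ are as in Theorem~\ref{thm:smp}, $B_{5R}(x_0)\subset\subset\Omega$ and $c\ge-\lambda$ a.e.\ in $B_{5R}(x_0)$, then
\begin{equation}\label{eq:harnack}
\essinf_{B_r(x_0)}u\ \ge\ \gamma\int_{B_r(x_0)}u\,dx .
\end{equation}
\end{thm}

No scale invariance is claimed for the constants. Scale invariant weak Harnack inequalities were proved by Dyda and Kassmann \cite{DK} under much stronger assumptions on the kernel. We also recall that the strong maximum principle for regional operators, \cite[Theorem 1.2]{JW}, is obtained by applying Theorem~\ref{thm:smp} to the extension of $u$ by zero.

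For continuous or viscosity solutions, it is well known that extrema propagate along translates of the support of the kernel, see Coville \cite{Co} and Ciomaga \cite{Ci}. In Theorem~\ref{thm:smp}, however, $u$ is only defined almost everywhere, and the conclusion is a locally uniform lower bound. The proof in \cite{JW} starts from a rearrangement estimate for the first eigenvalue, which gives a weak maximum principle on sets of small measure. A density theorem enlarges the class of test functions. Subsolutions built around points of density one then carry positivity from one ball to the next, and the balls are placed along a lattice path, which is kept inside $\Omega$ by a geometric lemma proved by induction on the rank of the lattice. The result was later extended for operators of small order in \cite[Proposition 1.5]{FJ}, but we are not aware of another proof under (j1) and (j2) alone.

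Our proof uses none of these steps. By mollification, a standard device for translation invariant equations, we pass to smooth supersolutions $v$. For these, the inequality $Cv\ge k*v$ has the following substitute: \emph{within distance $r$ of each point $x$ there is a point $y$ with $Cv(x)\ge(k*v)(y)$.} We cannot choose $y$, and $k*v$ may be small there. But $k*v$ is again a supersolution, so we may repeat the step and arrive at $k*k*v$. By \eqref{eq:kk}, the position of the point then no longer matters.

Both ingredients have precedents. Touching from below is how Ros-Oton and Serra \cite[Theorem 2.2]{RS} prove a weak Harnack inequality for kernels comparable to $|z|^{-N-2s}$, for which one step suffices, and Lemma~\ref{lem:touch} below is an adaptation of their argument. Property \eqref{eq:kk} is the familiar convolution proof of Steinhaus' theorem on difference sets. Felsinger, Kassmann and Voigt used it for general kernels to prove a Poincar\'e--Friedrichs inequality \cite[Lemma 2.7]{FKV}. What we add is the second touching step, applied to $k*v$, which joins the two.

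The note is organized as follows. Section~\ref{sec:prelim} contains two lemmas, from which Theorems~\ref{thm:harnack} and~\ref{thm:smp} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:general} is a supplement, not needed for these theorems, in which we treat the $x$-dependent kernels of \cite[Section 2]{JW}. No result from the cited papers is used in the proofs.

Throughout, $B_r(x)$ is the open ball with center $x$ and radius $r$, and $B_r:=B_r(0)$. We write $a\wedge b:=\min\{a,b\}$ and $w^\pm:=\max\{\pm w,0\}$, and $U\subset\subset\Omega$ if $\overline U$ is a compact subset of $\Omega$. Integrals without a specified domain are taken over $\R^N$.

\section{Preliminaries on smooth supersolutions}\label{sec:prelim}

In this section we assume (j1). For a continuous function $v$ on $\R^N$, we understand $Iv$ in the symmetrized form
\[
Iv(x):=\int\delta v(x,z)\,j(z)\,dz,\qquad\text{where}\quad \delta v(x,z):=v(x)-\frac{v(x+z)+v(x-z)}{2}.
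\]
Every inequality for $Iv(x)$ is meant to include the absolute convergence of this integral.

\begin{lemma}\label{lem:mollify}
Let $u\ge0$ be a weak supersolution of \eqref{eq:main}, and let $U\subset\subset\Omega$ be open with $c\ge-\lambda$ a.e.\ in $U$. Let $\psi\in C_c^\infty(\R^N)$ be nonnegative and $v:=\psi*u$. Then $Iv(x)\ge-\lambda v(x)$ whenever $x-\supp\psi\subset U$.
\end{lemma}

\begin{proof}
We test \eqref{eq:weak} with $\phi:=\psi(x-\cdot)\in C_c^\infty(U)$. The integrand of $\cE_j(u,\phi)$ is symmetric and vanishes if both variables lie outside $U$. It is integrable over $U\times\R^N$ by the Cauchy--Schwarz inequality, \eqref{eq:V} and (j1), because $\phi$ is bounded and Lipschitz. Fubini's theorem therefore gives
\[
\cE_j(u,\phi)=\frac12\int\Bigl(\int(u(y)-u(y+z))(\phi(y)-\phi(y+z))\,dy\Bigr)j(z)\,dz .
\]
On multiplying out, the inner integral becomes $2v(x)-v(x+z)-v(x-z)$. Hence
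\[
Iv(x)=\cE_j(u,\phi)\ge-\lambda\int u\,\phi\,dy=-\lambda v(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:touch}
Let $r>0$, $\lambda\ge0$, let $k$ be given by \eqref{eq:k}, and put
\begin{equation}\label{eq:C}
C:=\lambda+\|k\|_{L^1}+\int\Bigl(1\wedge\frac{|z|^2}{r^2}\Bigr)j(z)\,dz<\infty .
\end{equation}
If $v:\R^N\to[0,\infty)$ is continuous and $Iv\ge-\lambda v$ in $\overline{B_r(x)}$, then
\[
(k*v)(y)\le C\,v(x)\qquad\text{for some $y\in\overline{B_r(x)}$.}
\]
\end{lemma}

\begin{proof}
Let $t:=v(x)$, and let $y$ be a global minimum point of
\[
F(\xi):=v(\xi)+t\,\frac{|\xi-x|^2}{r^2}.
\]
If $t>0$, such a point exists by coercivity, and if $t=0$ we take $y=x$. From $F(y)\le F(x)=t$ we get $|y-x|\le r$ and $v(y)\le t$. By the parallelogram law, the inequality $2F(y)\le F(y+z)+F(y-z)$ reads $\delta v(y,z)\le t|z|^2/r^2$. Since $v\ge0$, we also have $\delta v(y,z)\le v(y)\le t$. We now split $j$ into the nonnegative even functions $j-k$ and $k$ and find
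\begin{align*}
-\lambda t\le Iv(y)&=\int\delta v(y,z)\,(j-k)(z)\,dz+\|k\|_{L^1}\,v(y)-(k*v)(y)\\
&\le t\int\Bigl(1\wedge\frac{|z|^2}{r^2}\Bigr)j(z)\,dz+\|k\|_{L^1}\,t-(k*v)(y).
\end{align*}
This is the assertion.
\end{proof}

\section{Proof of the strong maximum principle}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
We may assume $x_0=0$. Take $k$, $r$, $m$ from \eqref{eq:k} and \eqref{eq:kk}, and $C>0$ from \eqref{eq:C}. For $0<\eps<R$, let $\rho_\eps\in C_c^\infty(B_\eps)$ be a standard nonnegative mollifier and $v:=\rho_\eps*u$. Both $\rho_\eps$ and $k*\rho_\eps$ are nonnegative functions in $C_c^\infty(B_{2R})$. So Lemma~\ref{lem:mollify}, with $U=B_{5R}$, shows that
\[
Iv\ge-\lambda v\qquad\text{and}\qquad I(k*v)\ge-\lambda\,(k*v)\qquad\text{in $B_{3R}$.}
\]
Let $x\in B_r$. We apply Lemma~\ref{lem:touch} to $v$ at $x$, which yields a point $y\in B_{2r}$, and then to $k*v$ at $y$, which yields a point $y'\in B_{3r}$. Since $y'-\xi\in B_{4r}$ for all $\xi\in B_r$, we conclude from \eqref{eq:kk} that
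\[
C^2v(x)\ \ge\ C\,(k*v)(y)\ \ge\ (k*k*v)(y')\ \ge\ m\int_{B_r}v(\xi)\,d\xi .
\]
As $\eps\to0$, we have $v\to u$ a.e.\ and in $L^1(B_r)$. This gives \eqref{eq:harnack} with $\gamma=m/C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smp}]
Consider the disjoint open sets
\begin{equation}\label{eq:PZ}
\begin{aligned}
P&:=\{x\in\Omega\::\:\text{$\textstyle\essinf_{B}u>0$ for some ball $B$ centered at $x$}\},\\
Z&:=\{x\in\Omega\::\:\text{$u=0$ a.e.\ in some ball centered at $x$}\}.
\end{aligned}
\end{equation}
Theorem~\ref{thm:harnack} applies at each $x_0\in\Omega$ with suitable $R$ and $\lambda$. If the integral in \eqref{eq:harnack} is zero, then $x_0\in Z$, and otherwise $x_0\in P$. As $\Omega$ is connected, $\Omega=Z$ or $\Omega=P$. In the first case $u=0$ a.e.\ in $\Omega$. In the second, each compact $K\subset\Omega$ is covered by finitely many balls on which $u$ has a positive essential infimum, so $\essinf_Ku>0$.
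\end{proof}

\section{The strong maximum principle in a general setting}\label{sec:general}

Let $J:\R^N\times\R^N\to[0,\infty]$ be measurable and symmetric, with
\begin{equation}\label{eq:J}
\sup_{x\in\R^N}\int\Bigl[(1\wedge|z|^2)\,J(x,x+z)+(1\wedge|z|)\,\bigl|J(x,x+z)-J(x,x-z)\bigr|\Bigr]dz<\infty ,
\end{equation}
and suppose that $J(x,y)\ge j(x-y)$ a.e.\ for some $j$ satisfying (j1) and (j2). These are the conditions (J1)--(J3) of \cite{JW}. We define $\cE_J$ and $\cV^J_{loc}(\Omega)$ as before, with $J(x,y)$ in place of $j(x-y)$. By a \emph{test function} we now mean a nonnegative $\phi\in L^2(\R^N)$ which vanishes outside a compact subset of $\Omega$ and satisfies $\cE_J(\phi,\phi)<\infty$. The following statement contains \cite[Theorem 2.5]{JW}.

\begin{thm}\label{thm:general}
Let $J$ be as above, let $\Omega\subset\R^N$ be a domain and $c\in L^\infty_{loc}(\Omega)$. Suppose that $u\in\cV^J_{loc}(\Omega)$ is nonnegative in $\R^N$ and that $\cE_J(u,\phi)\ge\int_\Omega c\,u\,\phi\,dx$ for all test functions $\phi$. Then $u$ vanishes a.e.\ in $\Omega$ or is strictly positive in $\Omega$.
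\end{thm}

Mollification is no longer available, so we carry out the touching step in weak form. For this we use the usual device of testing with a negative part, and we bound the operator on a smooth function as in \cite[Lemma 3.8]{JW}. Let $P$ and $Z$ be given by \eqref{eq:PZ}.

\begin{lemma}\label{lem:weak-touch}
Let $u$ be as in Theorem~\ref{thm:general}, and let $k$ be given by \eqref{eq:k} with any $R>0$. If $x_0\in\Omega$ and $(k*u)(x_0)>0$, then $x_0\in P$.
\end{lemma}

\begin{proof}
Since $k*u$ is continuous, there are $\mu>0$ and a ball $B\subset\subset\Omega$ centered at $x_0$ with $k*u\ge\mu$ in $B$. Put $\lambda:=\|c\|_{L^\infty(B)}$, and fix $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta(x_0)=1$. For $\eps>0$, a splitting into even and odd parts in $z$ gives
\begin{align*}
h_\eps(x)&:=\int_{|z|>\eps}(\eta(x)-\eta(x+z))\,J(x,x+z)\,dz\\
&\phantom{:}=\int_{|z|>\eps}\Bigl[\delta\eta(x,z)\,J(x,x+z)-\frac{\eta(x+z)-\eta(x-z)}{4}\bigl(J(x,x+z)-J(x,x-z)\bigr)\Bigr]dz .
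\end{align*}
By \eqref{eq:J}, we have $|h_\eps|\le A$ with a constant $A$ independent of $\eps$. The symmetry of $J$ and dominated convergence then yield
\[
\cE_J(\eta,\phi)=\lim_{\eps\to0}\int h_\eps\,\phi\,dx\le A\int\phi\,dx\qquad\text{for every test function $\phi$.}
\]
For $t>0$, let $w:=u-t\eta\in\cV^J_{loc}(\Omega)$ and $\phi:=w^-$. This is a test function, because $0\le\phi\le t\eta$ and $|\phi(x)-\phi(y)|\le|w(x)-w(y)|$. Since $u\le t$ where $\phi>0$, we get
\[
\cE_J(w,\phi)=\cE_J(u,\phi)-t\,\cE_J(\eta,\phi)\ge-t(\lambda+A)\int\phi\,dx .
\]
On the other hand, $(w(x)-w(y))(\phi(x)-\phi(y))\le-w^+(x)\phi(y)-w^+(y)\phi(x)$. Together with $J(x,y)\ge k(x-y)$ and $w^+\ge u-t$, this gives
\[
\cE_J(w,\phi)\le-\int(k*w^+)\,\phi\,dx\le-\bigl(\mu-t\|k\|_{L^1}\bigr)\int\phi\,dx .
\]
If $t(\lambda+A+\|k\|_{L^1})<\mu$, the two estimates force $\phi=0$. Thus $u\ge t\eta$ a.e., and $x_0\in P$.
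\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $x_0\in\Omega\setminus P$, choose $R$ with $B_R(x_0)\subset\Omega$, and define $k$ by \eqref{eq:k}. By Lemma~\ref{lem:weak-touch}, $k*u=0$ in $\Omega\setminus P$. In particular $(k*u)(x_0)=0$, and since $u>0$ a.e.\ in $P$, the function $k(x_0-\cdot)$ vanishes a.e.\ in $P$. It also vanishes outside $\Omega$, so
\[
(k*k*u)(x_0)=\int_{\Omega\setminus P}k(x_0-y)\,(k*u)(y)\,dy=0 .
\]
By \eqref{eq:kk}, this implies $x_0\in Z$. Hence $\Omega=P\cup Z$, and we conclude as in the proof of Theorem~\ref{thm:smp}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ci}
A.~Ciomaga, \emph{On the strong maximum principle for second order nonlinear parabolic integro-differential equations}, Adv. Differential Equations \textbf{17} (2012), 635--671; arXiv:1006.2607.

\bibitem{Co}
J.~Coville, \emph{Remarks on the strong maximum principle for nonlocal operators}, Electron. J. Differential Equations \textbf{2008}, No.~66, 1--10.

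\bibitem{DK}
B.~Dyda and M.~Kassmann, \emph{Regularity estimates for elliptic nonlocal operators}, Anal. PDE \textbf{13} (2020), 317--370; arXiv:1509.08320.

\bibitem{FKV}
M.~Felsinger, M.~Kassmann and P.~Voigt, \emph{The Dirichlet problem for nonlocal operators}, Math. Z. \textbf{279} (2015), 779--809; arXiv:1309.5028.

\bibitem{FJ}
P.~A.~Feulefack and S.~Jarohs, \emph{Nonlocal operators of small order}, arXiv:2112.09364.

\bibitem{JW}
S.~Jarohs and T.~Weth, \emph{On the strong maximum principle for nonlocal operators}, Math. Z. \textbf{293} (2019), 81--111; arXiv:1702.08767.

\bibitem{RS}
X.~Ros-Oton and J.~Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. \textbf{51} (2019), 315--331; arXiv:1610.05666.

\end{thebibliography}

\end{document}
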